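# Free-Time Minimizers and Lagrangian Systems on Hyperbolic Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract:** Boyland and Golé proved that a time-periodic Lagrangian system on a closed hyperbolic manifold has arbitrarily fast minimizers shadowing each hyperbolic geodesic, and compact invariant sets semiconjugate to the geodesic flow. We give a short proof of both theorems. Instead of prescribing the travel time of a minimizing segment, we charge for time and minimize over all integer travel times. One comparison with a geodesic arc then bounds the speed from both sides. The only result quoted is Tonelli's theorem, and the Lagrangian need only be superlinear.

## Section 0: Introduction.

Negative curvature makes the dynamics of a geodesic flow hard to destroy. Morse [M] showed that for any metric on a closed surface of genus at least two, every hyperbolic geodesic in the universal cover has a minimal geodesic at bounded distance. Gromov [G] gave a dynamical form of this persistence in terms of semiconjugacies. Boyland and Golé [BG1] extended both statements to time-periodic Lagrangians. Energy is not conserved in that setting, so the main difficulty is to keep a long minimizer from stalling or racing along the way.

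Their first theorem concerns individual curves in the universal cover $\mathbb H^n$. For such a curve put $\rho(\gamma;s,t)=d(\gamma(s),\gamma(t))/(t-s)$.

**Theorem A:** *Suppose that $L$ satisfies Hypotheses 1.0 on the closed hyperbolic manifold $(M,g)$. Then $L$ determines positive numbers $k_i,\kappa_i,T_i$, with $k_i$ increasing to infinity, that have the following property. For each $i$ and each oriented geodesic $\Gamma$ of $\mathbb H^n$, some minimizer $\gamma_i:\mathbb R\to\mathbb H^n$ lies within Hausdorff distance $\kappa_i$ of $\Gamma$, has $\gamma_i(\pm\infty)=\Gamma(\pm\infty)$, and satisfies*

$$k_i\le\rho(\gamma_i;s,t)\le k_{i+1}\qquad\text{for } t-s\ge T_i .$$

The proof in [BG1], outlined also in [BG2], is the only one we know of for time-dependent $L$. It fixes the endpoints and the duration of a segment and shows that the minimizer is a quasi-geodesic. Since the duration is fixed, time gained on one part of the curve must be spent on another. The lower bound on speed therefore needs a surgery on two separate intervals, followed by a passage from length to displacement. The upper bound is quoted from Mather [Ma1], who proves it by another surgery of this kind.

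The theorem, however, asks only for *some* minimizers. We choose those that minimize

$$\text{action}\;+\;c\cdot\text{duration}$$

over all integer durations. Any piece of such a curve may be exchanged for a geodesic arc whose duration agrees with its own modulo 1, and nothing has to be compensated elsewhere. The resulting inequality, (2.2) below, gives both speed bounds. It replaces Lemma 1.1, Lemma 2.2 and Proposition 2.1 of [BG1], together with Mather's estimate. (Our references to [BG1] are to the 1996 preprint.)

The second theorem assembles the minimizers into invariant sets. Write $\phi_t$ for the Euler–Lagrange flow on $TM\times S^1$, $\mathcal M$ for the union of its minimizing orbits, and $g_t$ for the geodesic flow on $T_1M$.

**Theorem B:** *With the same hypotheses and the same $k_i$ and $T_i$, there are compact $\phi_t$-invariant sets $X_i\subset\mathcal M$ such that each $(X_i,\phi_t)$ is semiconjugate to $(T_1M,g_t)$, and*

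$$k_i\le\rho(\phi_t(x);0,T)\le k_{i+1}\qquad\text{for } x\in X_i,\ T\ge T_i .$$

The proof gives slightly more than the original statements. One can take $T_i=4$ for every $i$, and the quadratic lower bound on $L$ assumed in [BG1] is replaced by superlinearity.

The tools are not new. Charging for time is the idea behind Mañé's action potential ([Mn], [CDI]), whose time-periodic form appears in [Ma2], [CIS] and [Be]. After [BG1], the closest work we know is that of Peyerimhoff and Siburg [PS]. They show that for magnetic flows, which are autonomous, minimal orbits above Mañé's critical value are quasi-geodesics. The use of completeness to bound velocities comes from [Ma1]. The estimate in §2.2 and the limit in §2.3 go back to Morse. The averaging in §3.2 is due to Fuller [F] and is used for the same purpose in [BG1]. What this paper adds is the observation that free-time minimization removes the technical part of the time-periodic problem.

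## Section 1: Preliminaries.

This section fixes notation and records the standard facts that we use.

### §1.1 Lagrangian systems.

Throughout, $M$ is a closed manifold of curvature $-1$ with universal cover $\mathbb H^n$, and $S^1=\mathbb R/\mathbb Z$.

**Standing Hypotheses 1.0:** *The function $L:TM\times S^1\to\mathbb R$ is $C^2$ and has three properties.*

*(a) Convexity: its Hessian in $v$ is positive definite.*

*(b) Completeness: its Euler–Lagrange equations define a flow $\phi_t$ on $TM\times S^1$ for all time.*

*(c) Superlinearity: for every $\mu>0$ there is a $B$ with $L(x,v,t)\ge\mu\|v\|-B$ everywhere.*

The condition $L\ge C\|v\|^2$ of [BG1] implies (c). By (c), $L$ is bounded below. Adding a constant affects neither the flow nor the minimizers, so **we assume $L>0$**. Put

$$c(u)=\max\{L(x,v,t):\|v\|\le u\}.$$

We keep the letter $L$ for the lift to $T\mathbb H^n\times S^1$, and write $\tilde\phi_t$ for the lifted flow.

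### §1.2 Minimizers.

An absolutely continuous curve $\gamma$ in $\mathbb H^n$ has *action*

$$A(\gamma;a,b)=\int_a^bL(\gamma,\dot\gamma,t)\,dt$$

on $[a,b]$. We write $A(\gamma)$ when $[a,b]$ is its whole domain. We call $\gamma:[a,b]\to\mathbb H^n$ a *minimizing segment* if no such curve on $[a,b]$ with the same endpoints has smaller action. Restrictions and integer time translates of minimizing segments are again minimizing. A *minimizer* is a curve on $\mathbb R$ whose restrictions to compact intervals are all minimizing.

We quote one classical result. See [Ma1], Section 2. It is used for the universal cover in this form in [BG1], §1.2.

**Theorem 1.1 (Tonelli):** *For any $a<b$ and distinct $x,y\in\mathbb H^n$ there is a minimizing segment on $[a,b]$ from $x$ to $y$. Every minimizing segment $\gamma$ is $C^1$, and $(\gamma(t),\dot\gamma(t),t\bmod 1)$ is a trajectory of $\tilde\phi_t$.*

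The next lemma is also standard (compare [Be], Section 1).

**Lemma 1.2:** *Let $\gamma_j$ be minimizing segments or minimizers whose domains eventually contain each compact interval. If $(\gamma_j(0),\dot\gamma_j(0))$ converges, then $\gamma_j$ converges to a minimizer $\gamma$, in $C^1$ on compact intervals.*

**Proof:** The convergence follows from the continuity of the flow. Let $\beta:[a,b]\to\mathbb H^n$ have the same endpoints as $\gamma|_{[a,b]}$. Take $u$ greater than the maximum speed of $\gamma$ on $[a-1,b+1]$, and let $0<\delta<1$.

For large $j$, the geodesic arcs of duration $\delta$ from $\gamma_j(a-\delta)$ to $\gamma(a)$ and from $\gamma(b)$ to $\gamma_j(b+\delta)$ have speed less than $u$. Attaching them to $\beta$ gives a competitor for $\gamma_j$ on $[a-\delta,b+\delta]$. Since $L>0$,

$$A(\gamma_j;a,b)\le A(\gamma_j;a-\delta,b+\delta)\le A(\beta)+2\delta\,c(u).$$

Let $j\to\infty$ and then $\delta\to0$. $\square$

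### §1.3 Hyperbolic geometry.

Let $\Gamma:\mathbb R\to\mathbb H^n$ be a unit speed geodesic. Denote by $r(x)$ the distance from $x$ to $\Gamma$, and by $\Gamma(h(x))$ the foot of the perpendicular from $x$. In Fermi coordinates about $\Gamma$ the metric is $dr^2+\cosh^2r\,dh^2+\sinh^2r\,d\omega^2$. Hence

$$\|\nabla h\|=1/\cosh r\le 1. \tag{1.1}$$

The triangle inequality gives

$$d(x,y)\le r(x)+|h(x)-h(y)|+r(y). \tag{1.2}$$

The symbols $\gamma(\pm\infty)$ denote the Euclidean limits of a curve on the boundary sphere of the Poincaré ball.

## Section 2: Free-time minimizers and quasi-geodesics.

This section contains the main estimate and the proof of Theorem A.

### §2.1 Segments of least cost are quasi-geodesics.

**Proposition 2.1:** *For every $k>0$ there is a $K\ge k+1$, depending only on $k$ and $L$, such that any two distinct points $x,y\in\mathbb H^n$ are joined by a minimizing segment $\gamma$ with*

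$$\|\dot\gamma(t)\|\le K\qquad\text{and}\qquad d(\gamma(s),\gamma(t))\ge 2k\,(t-s-2) \tag{2.1}$$

*for all $s\le t$ in its domain.*

**Proof:** Put $c=c(4k)>0$. Consider all absolutely continuous curves $\beta:[0,m]\to\mathbb H^n$ from $x$ to $y$, where $m$ ranges over the positive integers. Call $A(\beta)+cm$ the *cost* of $\beta$. For each $m$ the least cost is attained, by Theorem 1.1, and it exceeds $cm$. So some curve $\gamma:[0,m]\to\mathbb H^n$ has the least cost of all. In particular, $\gamma$ is a minimizing segment.

Fix $0\le s<t\le m$ and put $D=d(\gamma(s),\gamma(t))$. Let $\tau$ be the number with

$$\frac D{4k}<\tau\le\frac D{4k}+1,\qquad \tau\equiv t-s\pmod 1 .$$

Replace $\gamma|_{[s,t]}$ by the geodesic arc of duration $\tau$ with the same endpoints, and translate $\gamma|_{[t,m]}$ in time by the integer $\tau-(t-s)$. The new curve again has positive integer duration. By periodicity, the translated piece keeps its action. The arc has speed less than $4k$, so its action is at most $c\tau$. The cost cannot have decreased, and therefore

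$$A(\gamma;s,t)+c\,(t-s)\ \le\ 2c\tau\ \le\ \frac c{2k}\,D+2c. \tag{2.2}$$

Dropping the positive term $A(\gamma;s,t)$ gives the second inequality of (2.1).

For the first, choose $B$ with $L\ge(\frac c{2k}+1)\|v\|-B$. Take $t=s+1$, and let $\ell\ge D$ be the length of $\gamma|_{[s,s+1]}$. Then (2.2) gives

$$\Big(\frac c{2k}+1\Big)\ell-B+c\le\frac c{2k}\,\ell+2c,$$

that is, $\ell\le B+c$. So every unit subinterval of $[0,m]$ contains a time at which $\|\dot\gamma\|\le B+c$. Since $m\ge1$, the trajectory of $\gamma$, projected to $TM\times S^1$, lies in

$$\bigcup_{|t|\le1}\phi_t\big(\{\|v\|\le B+c\}\big).$$

This set is compact by completeness, and it depends only on $k$ and $L$. Let $K\ge k+1$ be a bound for $\|v\|$ on it. $\square$

**Remark:** Proposition 2.1 of [BG1] applies to every minimizing segment of integer duration and large enough average displacement. We neither prove nor need that stronger assertion.

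### §2.2 Following a geodesic.

Given $k$ and $K$ as above, define $R>0$, $\kappa$ and $W$ by

$$\cosh R=\frac Kk,\qquad \kappa=R+K\Big(4+\frac{2R}k\Big),\qquad W=2+\frac{2\kappa+1}{2k}.$$

Let $\Gamma$, $r$ and $h$ be as in §1.3. We say that a curve $\gamma$ *follows* $\Gamma$ if

$$r(\gamma(t))\le\kappa\qquad\text{and}\qquad h(\gamma(t+W))-h(\gamma(t))\ge1 \tag{2.3}$$

wherever these expressions are defined.

**Lemma 2.2:** *If $N>KW$, then a $C^1$ curve $\gamma:[a,b]\to\mathbb H^n$ from $\Gamma(-N)$ to $\Gamma(N)$ that satisfies (2.1) follows $\Gamma$.*

**Proof:** Put $H=h\circ\gamma$, and let $(s,t)$ be a component of the set where $r\circ\gamma>R$. The endpoints of $\gamma$ lie on $\Gamma$, so $r\circ\gamma=R$ at $s$ and at $t$. By (1.1), $|\dot H|\le K/\cosh R=k$ on $(s,t)$. Then (2.1) and (1.2) give

$$2k(t-s-2)\le 2R+k(t-s).$$

Thus $t-s\le4+2R/k$. As the speed is at most $K$, it follows that $r\circ\gamma\le\kappa$ everywhere.

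Using (2.1) and (1.2) once more,

$$|H(t+W)-H(t)|\ge 2k(W-2)-2\kappa=1 .$$

By continuity, $H(t+W)-H(t)$ has constant sign. Suppose the sign is negative, and cut $[a,b]$ into intervals of length $W$ and one shorter interval. Since $H$ is $K$-Lipschitz, we get $H(b)-H(a)\le KW$. This is impossible, because $H(b)-H(a)=2N$. $\square$

### §2.3 Proof of Theorem A.

Fix $k>0$ and $\Gamma$. For each integer $N>KW$, let $\gamma_N$ be a segment from $\Gamma(-N)$ to $\Gamma(N)$ given by Proposition 2.1. By Lemma 2.2 it follows $\Gamma$.

The function $h\circ\gamma_N$ vanishes at some time $t_N$, and after an integer time translation we may assume $t_N\in[0,1]$. This function is $K$-Lipschitz and runs from $-N$ to $N$, so the domain of $\gamma_N$ contains $[t_N-N/K,\,t_N+N/K]$. Moreover,

$$d(\gamma_N(0),\Gamma(0))\le K+\kappa,\qquad\|\dot\gamma_N(0)\|\le K .$$

By Lemma 1.2, a subsequence converges to a minimizer $\gamma$. The inequalities (2.1) and (2.3) pass to the limit. We have shown:

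$(*)$ *Every oriented geodesic is followed by a minimizer that satisfies (2.1).*

Now let $\gamma:\mathbb R\to\mathbb H^n$ be any curve that follows $\Gamma$. By (2.3), $H=h\circ\gamma$ tends to $\pm\infty$ as $t\to\pm\infty$, so it maps onto $\mathbb R$. Also $d(\gamma(t),\Gamma(H(t)))\le\kappa$ for all $t$. Hence $\gamma$ is within Hausdorff distance $\kappa$ of $\Gamma$, and $\gamma(\pm\infty)=\Gamma(\pm\infty)$.

Finally, (2.1) implies

$$k\le\rho(\gamma;s,t)\le K\qquad\text{for } t-s\ge4. \tag{2.4}$$

The constants $K=K(k)$ and $\kappa=\kappa(k)$ do not depend on $\Gamma$. The theorem therefore holds with

$$k_1=1,\qquad k_{i+1}=K(k_i)\ge k_i+1,\qquad\kappa_i=\kappa(k_i),\qquad T_i=4. \qquad\square$$

## Section 3: Semiconjugacy with the geodesic flow.

We now pass from curves to orbits. Condition (2.3) is closed, and it already contains the monotonicity needed for Theorem B.

### §3.1 Definitions.

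As in [BG1], a *semiconjugacy* between two flows is a continuous surjection that carries orbits onto orbits and preserves their direction. It may change the time parameter.

Let $p$ denote projection to the base point, $\pi:T\mathbb H^n\times S^1\to TM\times S^1$ the covering map, and $\tilde g_t$ the geodesic flow on $T_1\mathbb H^n$. For $z=(x,v,\theta)\in T\mathbb H^n\times S^1$ put $\gamma_z(t)=p(\tilde\phi_t z)$. The quantity $\rho(\phi_t(\pi z);0,T)$ in Theorem B is $\rho(\gamma_z;0,T)$.

The orbit of $z$ is *minimizing* if $t\mapsto\gamma_z(t-\theta)$ is a minimizer, where $\theta$ is represented by any real number. Such $z$ form a closed set $\tilde{\mathcal M}$ by Lemma 1.2, and $\mathcal M=\pi(\tilde{\mathcal M})$.

For $w\in T_1\mathbb H^n$ let $\Gamma_w(t)=p(\tilde g_tw)$, and let $r_w$ and $h_w$ be the functions of §1.3 for this geodesic. Both $r_w(x)$ and $h_w(x)$ are continuous in $(w,x)$, and $h_{\tilde g_sw}=h_w-s$.

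### §3.2 Proof of Theorem B.

Take $k=k_i$, so that $K=k_{i+1}$. Let $Q$ be the set of $z\in\tilde{\mathcal M}$ such that $\gamma_z$ satisfies (2.1) and follows some geodesic. By §2.3 that oriented geodesic is determined by $\gamma_z(\pm\infty)$. So for $z\in Q$ there is exactly one $w=\sigma(z)\in T_1\mathbb H^n$ such that

$$\gamma_z\text{ follows }\Gamma_w\qquad\text{and}\qquad h_w(p(z))=0. \tag{3.1}$$

The set $Q$ is invariant under $\tilde\phi_t$ and under deck transformations, and $\sigma$ commutes with the latter.

Suppose $z_j\in Q$ and $z_j\to z$. The unit vectors $\sigma(z_j)$ are based within $\kappa$ of $p(z_j)$, so they stay in a compact set. If $w$ is any limit point of them, then (2.1) and (3.1) pass to the limit, giving $z\in Q$ and $w=\sigma(z)$. Thus $Q$ is closed and $\sigma$ is continuous.

Consequently $X_i=\pi(Q)$ is a closed invariant subset of $\mathcal M$. It lies in $\{\|v\|\le K\}$, so it is compact. The required bounds on $\rho$ are (2.4).

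It remains to make $\sigma$ monotone along orbits, which we do by Fuller's averaging. Put

$$H_z(t)=h_{\sigma(z)}(\gamma_z(t)),\qquad \bar H_z(t)=\frac1W\int_t^{t+W}H_z(s)\,ds,\qquad F(z)=\tilde g_{\bar H_z(0)}\,\sigma(z).$$

The map $F$ is continuous and commutes with deck transformations. From (3.1) we have $\sigma(\tilde\phi_tz)=\tilde g_{H_z(t)}\sigma(z)$, and so $H_{\tilde\phi_tz}(s)=H_z(t+s)-H_z(t)$. Hence

$$F(\tilde\phi_tz)=\tilde g_{\bar H_z(t)}\,\sigma(z).$$

By (2.3),

$$\frac{d}{dt}\bar H_z(t)=\frac{H_z(t+W)-H_z(t)}W\ge\frac1W .$$

So $\bar H_z$ is an increasing homeomorphism of $\mathbb R$, and $F$ maps the orbit of $z$ onto the whole orbit of $\sigma(z)$, preserving direction. By $(*)$, every orbit of $\tilde g_t$ arises in this way, so $F$ is onto. Therefore $F$ descends to a semiconjugacy from $(X_i,\phi_t)$ to $(T_1M,g_t)$. $\square$
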